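\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts}
\title{A First Integral for Outer Billiards on Hexagons and Kites}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\def\startproof{{\bf {\medskip}{\noindent}Proof: }}
\def\endproof{$\spadesuit$ \newline}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\newcommand{\topic}[1]{\medskip\noindent{\bf #1:\/}}

\begin{document}
\maketitle

\begin{abstract}
We find an explicit first integral for outer billiards on kites and on
centrally symmetric hexagons. We use it to produce hexagons which are not
quasi-rational but have only bounded orbits, and to show that every
irrational kite in an open dense set of parameters has an open set of
bounded non-periodic orbits.
\end{abstract}

\section{Introduction}

The known results on polygonal outer billiards leave open two questions
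about bounded orbits. If all the orbits are bounded, must the polygon be
quasi-rational or a trapezoid? On a kite, must a bounded orbit be periodic?
This paper shows that the answer to both is no.

\begin{theorem}[Hexagon]
Let $P$ be a centrally symmetric hexagon with side lengths $a_0,a_1,a_2$.
\begin{enumerate}
\item If $a_1=a_2$ then every orbit is bounded.
\item If $a_1/a_2$ is rational then there is a discrete family of lines,
parallel to the sides of length $a_0$, such that every orbit not contained
in these lines is bounded.
\end{enumerate}
\end{theorem}

\begin{theorem}[Kite]
There is an open dense set $U \subset (0,1)$, containing all the rationals
in $(0,1)$ other than $1/3$, $1/2$, $2/3$, with the following property.
For each irrational $A \in U$ there is an open disk such that every orbit
on the kite $K_A$ which meets this disk is bounded and not periodic.
\end{theorem}

\topic{Terminology}
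The outer billiards map $T$ reflects a point outside a convex polygon in
the vertex where a tangent line from the point touches the polygon. The
tangent is always taken on the same side. Off a countable union of lines,
all forward and backward iterates are defined, and {\it orbit\/} will
always mean the orbit of such a point.

The system is affinely natural. Every centrally symmetric convex hexagon
has an equiangular affine image, and we measure its {\it side lengths\/}
in that image. The kite $K_A$ has vertices $(-1,0)$, $(0,\pm 1)$ and
$(A,0)$.

Far from the polygon, an orbit of $T^2$ goes around in straight legs. Up to
bounded error, the numbers of steps in the legs of one circuit are
proportional to numbers which depend only on the polygon. The polygon is
{\it quasi-rational\/} if these numbers have rational ratios. For a hexagon
they are $a_0+a_1$, $a_1+a_2$ and $a_2+a_0$. See Lemma \ref{legs}.

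\topic{Example}
For $w>0$, the hexagon with vertices $(\pm w,\pm 1)$ and $(\pm(w+1),0)$ has
side lengths proportional to $w,1,1$. When $w$ is irrational this hexagon
is not quasi-rational. All its orbits are nonetheless bounded.

\topic{The Moser-Neumann Problem}
Neumann [{\bf N}] and Moser [{\bf M}] asked whether outer billiards orbits
must be bounded. They are bounded for quasi-rational polygons, by
[{\bf VS}], [{\bf K}] and [{\bf GS}], and for trapezoids, by Genin
[{\bf G}]. As far as I know, this was the complete list of polygons known
to have only bounded orbits. Unbounded orbits exist for irrational kites
[{\bf S0}], for the half-disk [{\bf DF}], and for generic centrally
symmetric $C^1$ tables [{\bf So}].

Genin's theorem is the closest relative of Statement 1, since the
difference body of a trapezoid is a hexagon with two equal side lengths.
Statement 2 applies to a dense set of irrational hexagons.

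\topic{Orbits on Kites}
Schwartz [{\bf S0}] studied the {\it special orbits\/} on $K_A$, those on
the horizontal lines of odd integer height. For every irrational $A$ he
proved that each special orbit is periodic or unbounded, and that the
periodic ones are dense in these lines. In [{\bf S2}] he proved the same
dichotomy for all orbits on one kite, the Penrose kite. The Kite Theorem
shows that neither the dichotomy nor the density extends to all orbits on
all kites. Bounded non-periodic orbits were known to occur for other
shapes, such as regular polygons. See [{\bf T}] and [{\bf BKRT}].

\topic{Main Idea}
The {\it arithmetic graph\/} encodes orbits as paths in $\Z^2$. In
[{\bf S1}], Schwartz proved that the arithmetic graph of the special orbits
on a rational kite agrees, up to an affine map and a bounded error, with
his {\it plaid model\/}. This is a system of curves built from a few
families of labeled parallel lines. He compared the two objects through the
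tori which classify their local pictures.

Like that paper, this one relates the arithmetic graph to a
pattern made of families of parallel lines. Here there are six families.
Each one is classified by a circle rotation, and its lines are labeled by
the Birkhoff sums of this rotation. The Integral Theorem of \S 3 says that
the alternating sum of the six labels differs by a bounded amount from a
function $H$ which is exactly constant along the arithmetic graph. This
holds for all orbits and all parameters. Both of our theorems then come
from estimating Birkhoff sums. No computer calculations are involved.

\topic{Other Sources}
The recurrences in \S 2 are of the kind used for discretized rotations
[{\bf LHV}]. Up to a small correction, $H$ is the usual periodic action of
twist map theory. It plays the role of the height function in corner
percolation [{\bf P}], a model closely related to Hooper's Truchet system
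[{\bf H}]. The piecewise linear limit in \S 5 is similar in spirit to the
one in [{\bf RV}]. Detecting non-periodic orbits by their total
displacement, as in \S 6, is the idea behind the Sah-Arnoux-Fathi invariant
and its use in [{\bf BKRT}].

\topic{What Remains}
I do not decide whether the exceptional lines in Statement 2 carry
unbounded orbits when $a_1 \neq a_2$, and I do not claim that $U$ has full
measure. The question of whether a typical polygon has unbounded orbits is
not touched here.

\topic{Paper Overview}
\begin{itemize}
\item In \S 2, I describe the arithmetic graphs of hexagons and kites by
one kind of recurrence.
\item In \S 3, I prove the Integral Theorem.
\item In \S 4, I prove the Hexagon Theorem.
\item In \S 5, I work out the shape of $H$ for a kite close to a rational
kite.
\item In \S 6, I prove the Kite Theorem.
\end{itemize}

\section{The Arithmetic Graph}

\subsection{Shear Systems}

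We write $[t]=\lfloor t+1/2 \rfloor$ and
$\sigma(t)=t-\lfloor t \rfloor-1/2$. Thus $t-[t]=\sigma(t+1/2)$. We will
use Hermite's identity
\begin{equation}
\label{hermite}
\sum_{k=0}^{q-1} \sigma(t+k/q)=\sigma(qt).
\end{equation}

A {\it shear system\/} consists of functions $m_n: \Z \to \Z$ and real
numbers $p_n \in (-1,1)$ and $\theta_n$, all depending only on $n$ mod $3$,
with three properties.
\begin{enumerate}
\item The {\it errors\/} $e_n(x)=p_nx+\theta_n-m_n(x)$ satisfy
$|e_n| \leq 1$.
\item $p_0+p_1+p_2+p_0p_1p_2=0$.
\item The {\it affine recurrence\/} $y_{n+1}-y_{n-1}=p_ny_n+\theta_n$ has a
real solution of period $3$.
\end{enumerate}
A {\it solution\/} of the system is a bi-infinite integer sequence with
\begin{equation}
\label{rec}
x_{n+1}-x_{n-1}=m_n(x_n).
\end{equation}
Any two consecutive terms determine a solution, so we identify solutions
with points $(x_0,x_1) \in \Z^2$. The {\it arithmetic graph\/} joins each
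$(x_0,x_1)$ to $(x_6,x_7)$. We set
$$d_n=x_{n+6}-x_n, \qquad
(g_0,\dots,g_7)=(0,\ 1,\ p_1,\ 1+p_1p_2,\ -p_2,\ 1,\ 0,\ 1).$$

\begin{lemma}
\label{linear}
Every solution of the affine recurrence has period $6$. Every solution of
the shear system satisfies
\begin{equation}
\label{disp}
d_0=\sum_{j=1}^5 (-1)^j g_j\, e_j(x_j).
\end{equation}
\end{lemma}

\startproof
By Property 2, the $g_j$ solve the homogeneous recurrence
$g_{j+1}-g_{j-1}=p_jg_j$. So the homogeneous solutions which vanish at $0$
have period $6$. Shifting indices, so do those which vanish at $1$. These
span all homogeneous solutions, and Property 3 gives the first claim.

Let $y$ solve the affine recurrence and put $u=x-y$. Then
$$u_{j+1}-u_{j-1}-p_ju_j=-e_j(x_j).$$
Multiply by $(-1)^jg_j$ and sum over $j=1,\dots,5$. On the left everything
cancels except $u_0-u_6=-d_0$.
\endproof

Note also that, over a bounded range of indices, a solution $x$ stays a
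bounded distance from the affine solution $y$ with $(y_0,y_1)=(x_0,x_1)$.

\subsection{Hexagons}
\label{hex}

Let $P$ have consecutive vertices $v_n$, with $v_{n+3}=-v_n$. Let the side
$[v_{n-1},v_n]$ have length $a_n$, and let $f_n$ be the linear function
which equals $1/2$ on this side. We choose the direction of the labeling so
that $T$ reflects in $v_n$ on the cone
$$R_n=\{f_n<1/2<f_{n+1}\}.$$
Let $S=-T$. Since $T$ commutes with $-1$, we have $S^2=T^2$, and it
suffices to study $S$. Let $\Sigma_n$ be the strip $\{|f_n|<1/2\}$.

On $R_n$ the map $S$ subtracts $2v_n$, which lowers both $f_n$ and
$f_{n+1}$ by $1$. An orbit in $R_n$ therefore stays in $R_n$ until it lands
at a point $z \in \Sigma_{n+1}$, and then $f_n(z)<-1/2$. We have
$f_{n+1}=\lambda f_n+\mu f_{n+2}$ with $\lambda,\mu>0$. Evaluating at $v_n$
shows that $\lambda+\mu>1$. Hence $f_{n+2}(z)>-1/2$. So either
$z \in R_{n+1}$, or $z \in \Sigma_{n+2} \cap R_{n+2}$. In the second case
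we say that the leg in $R_{n+1}$ has length zero.

In this way a forward orbit gets {\it turning points\/} $z_n \in \Sigma_n$
with $z_{n+1}-z_n \in 2v_n\Z$. From the first turning point on, the orbit
lies on the segments which join these points.

Put $W_n=(-1)^n\, 2v_n$ and $\phi_n=(-1)^nf_n$. These have period $3$, and
$$\phi_n(W_{n-1})=-1, \qquad \phi_n(W_n)=1, \qquad \phi_n(W_{n+1})=p_n,$$
where
\begin{equation}
\label{slopes}
p_n=\frac{a_{n+1}-a_{n-1}}{a_{n+1}+a_{n-1}}.
\end{equation}
Equation \ref{slopes} holds because the two sides which follow
$[v_{n-1},v_n]$ lower $f_n$ by a total of $1$, in proportion to their
lengths.

Fix $\zeta$ so that the orbit lies in $\zeta+\Z W_0+\Z W_1+\Z W_2$. Only
the coefficient of $W_n$ changes between $z_n$ and $z_{n+1}$. Hence there
are integers $x_n$ with
\begin{equation}
\label{turn}
z_n=\zeta+x_{n+1}W_{n-1}+x_{n-1}W_n+x_nW_{n+1}.
\end{equation}
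The leg from $z_n$ to $z_{n+1}$ has $|x_{n+2}-x_{n-1}|$ steps. The
condition $|\phi_n(z_n)|<1/2$ gives Equation \ref{rec}, with
$$m_n(x)=[p_nx+\theta_n], \qquad \theta_n=\phi_n(\zeta).$$
It also shows that $p_nx_n+\theta_n$ is never a half-integer along the
orbit.

This is a shear system. Property 1 is clear. Property 2 holds because the
three numbers $(1+p_n)/(1-p_n)=a_{n+1}/a_{n-1}$ have product $1$. For
Property 3, choose real $x_n$ of period $3$ which make the right side of
Equation \ref{turn} vanish, and apply $\phi_n$.

\subsection{Kites}
\label{kite}

Put
$$p=\frac{1-A}{1+A}, \qquad a=\frac{1}{1+p}.$$
Then $K_A$ is affinely equivalent to the quadrilateral with vertices
$(0,0)$, $(1/2,0)$, $(a/2,a/2)$, $(0,1/2)$, and we work with the latter.
Define
$$V_1=(1,0), \quad V_2=(a,a), \quad V_3=(0,1), \quad V_4=V_3-V_1,$$
$$\Sigma_1=\{0<x<1\}, \qquad \Sigma_2=\{|x+py|<1/2\},$$
$$\Sigma_3=\{|px+y|<1/2\}, \qquad \Sigma_4=\{0<y<1\}.$$
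We use the standard description of outer billiards far from a polygon. See
[{\bf S3}], or [{\bf S1}, \S 7.1]. For our quadrilateral it says the
following, after we replace $T$ by $T^{-1}$ if necessary. Under $T^2$, a
point of $\Sigma_j$ which is far from the origin moves toward
$\Sigma_{j+1}$ in steps of $\pm V_j$ until it lands there. The indices are
taken mod $4$, and a full circuit has $8$ legs. The meaning of ``far'' is
uniform for $A$ in a compact subset of $(0,1)$.

Let $\Gamma=\Z V_1+\Z V_2+\Z V_3$. Call a point $\zeta=(\xi,\eta)$
{\it regular\/} if $\zeta+\Gamma$ misses the boundaries of the four strips.
The points which are not regular form a countable union of lines. Put
$$v=\xi-\eta, \qquad \alpha=\xi+p\eta, \qquad \beta=p\xi+\eta.$$
We always take $v \in (0,1)$. Note that $\alpha-\beta=(1-p)v$.

Follow a point $\zeta+n_1V_1+n_2V_2+n_3V_3$ through four legs, starting in
$\Sigma_1$. Write $x_0=n_2$ and $x_1=-n_3$.
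\begin{itemize}
\item The first leg changes $n_1$ to $-x_2$, where
$x_2=x_0-[px_1-\alpha]$.
\item The second leg changes $n_2$ to $x_3=x_1+[px_2-\beta]$.
\item The third leg changes $n_3$ to $-\lfloor ax_3+\eta \rfloor$.
\item The fourth leg preserves $n_1+n_3$ and changes $n_1$ to
$-\lfloor ax_3+\xi \rfloor$. So it changes $n_3$ to $-x_4$, where
$x_4=x_2+\lfloor ax_3+\eta \rfloor-\lfloor ax_3+\xi \rfloor$.
\end{itemize}
This is Equation \ref{rec} with
$$m_0(x)=\lfloor ax+\eta \rfloor-\lfloor ax+\xi \rfloor, \quad
m_1(x)=-[px-\alpha], \quad m_2(x)=[px-\beta].$$
We take $(p_0,p_1,p_2)=(0,-p,p)$ and
$(\theta_0,\theta_1,\theta_2)=(-v,\alpha,-\beta)$. Then
\begin{equation}
\label{errors}
\begin{split}
e_0(x)&=\sigma(ax+\eta)-\sigma(ax+\xi), \\
e_1(x)+e_2(x)&=\sigma(px-\beta+1/2)-\sigma(px-\alpha+1/2).
\end{split}
\end{equation}
Properties 1 and 2 are clear. The sequence of period $3$ with
$(y_0,y_1,y_2)=(0,\eta,\xi)$ verifies Property 3.

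The turning point in $\Sigma_2$ has second coordinate
$\eta+ax_0-x_1=a(x_2-x_1)+O(1)$, as long as $\zeta$ is bounded. When $A$ is
irrational, $V_1,V_2,V_3$ are independent over $\Z$, so a turning point
determines its integer coordinates. We record the conclusion.

\begin{lemma}
\label{realize}
Let $A$ be irrational and let $\zeta$ be regular. Suppose the arithmetic
graph has an infinite component along which $|x_1-x_2|$ is bounded and
stays sufficiently large. Then some point of $\zeta+\Gamma$ has a bounded
non-periodic orbit. The threshold is uniform for $\zeta$ in a bounded set
and $A$ in a compact subset of $(0,1)$.
\end{lemma}

\section{The Integral}

\subsection{Tameness}

Call a shear system {\it tame\/} if, for each solution and each $n$, the
function $m_n$ is affine on the set of integers between $x_n$ and
$x_{n+6}$, inclusive. This condition is automatic when $|d_n| \leq 1$.

\begin{lemma}
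The shear system of a kite is tame.
\end{lemma}

\startproof
Suppose that $x-x' \in \{0,1\}$. Then $px-\beta$ exceeds $px'-\alpha$ by
$p(x-x')+(1-p)v$, which lies in $[0,1]$. Hence
$m_2(x)+m_1(x') \in \{0,1\}$.

The function $m_0$ takes values in $\{-1,0\}$, so $x_2-x_4 \in \{0,1\}$.
Applying our observation twice, we get
$$x_5-x_1=m_2(x_2)+m_1(x_4) \in \{0,1\}, \qquad
m_2(x_5)+m_1(x_1) \in \{0,1\}.$$
Shifting indices by $3$ gives $x_8-x_4 \in \{0,1\}$ as well. Now
$$d_0=\big(m_2(x_5)+m_1(x_1)\big)+m_0(x_3),$$
$$d_1=(x_5-x_1)+m_0(x_6), \qquad d_2=(x_8-x_4)+m_0(x_3).$$
Each of these lies in $\{-1,0,1\}$.
\endproof

\begin{lemma}
The shear system of a hexagon is tame.
\end{lemma}

\startproof
The setup is invariant under shifting indices, so it suffices to treat
$n=0$. Here $|e_j| \leq 1/2$. If $p_1p_2 \leq 0$ then Equation \ref{disp}
gives
$$|d_0| \leq \frac{3+|p_1|+|p_2|-|p_1p_2|}{2}
=2-\frac{(1-|p_1|)(1-|p_2|)}{2}<2.$$

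Suppose instead that $p_1p_2>0$ and $|d_0| \geq 2$. By Property 2, $p_0$
has the opposite sign from $p_1$ and $p_2$. The case just treated shows
that $|d_j| \leq 1$ for $j=\pm 1,\pm 2$. We have
\begin{equation}
\label{diff}
d_{j+1}-d_{j-1}=m_j(x_j+d_j)-m_j(x_j),
\end{equation}
and each increment $m_j(x+1)-m_j(x)$ is $0$ or the sign of $p_j$.

Taking $j=1$ in Equation \ref{diff} shows that $|d_0|=2$ and
$p_1d_1d_0<0$. Taking $j=-1$ shows that $p_2d_{-1}d_0>0$. Hence
$d_1=-d_{-1}=\pm 1$. Taking $j=0$, we see that $m_0$ changes by $\pm 2$
over an interval of length $2$. Its two increments there must be equal.
\endproof

\subsection{The Integral Theorem}

We sum $m_n$ and $e_n$ by the trapezoid rule. That is, we define
$\Phi_n,B_n: \Z \to \R$ by $\Phi_n(0)=B_n(0)=0$ and
$$\Phi_n(x+1)-\Phi_n(x)=\frac{m_n(x)+m_n(x+1)}{2},$$
$$B_n(x+1)-B_n(x)=\frac{e_n(x)+e_n(x+1)}{2}.$$
With indices taken mod $6$, let
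$${\cal A}(y_0,\dots,y_5)=\sum_{j=0}^5 (-1)^j\big(\Phi_j(y_j)-y_jy_{j+1}\big).$$
Finally, for a solution $x$, define
\begin{equation}
H={\cal A}(x_0,\dots,x_5)+\frac{d_{-1}d_0}{2}.
\end{equation}

\begin{theorem}[Integral]
For a tame shear system, $H$ is constant on each component of the
arithmetic graph. Moreover,
\begin{equation}
\label{plaid}
H=\sum_{j=0}^2 (-1)^j\big(B_j(x_{j+3})-B_j(x_j)\big)+O(1).
\end{equation}
The implied constant is universal.
\end{theorem}

\startproof
Let ${\cal A}_n$ be the value of $\cal A$ on $x_n,\dots,x_{n+5}$, where
each term goes in the slot given by its index mod $6$. Passing from
${\cal A}_n$ to ${\cal A}_{n+1}$ replaces $x_n$ by $x_{n+6}$. The
neighboring slots hold $x_{n+5}$ and $x_{n+1}$. By tameness and Equation
\ref{rec},
$$\Phi_n(x_{n+6})-\Phi_n(x_n)
=\frac{d_n}{2}\big(x_{n+1}-x_{n-1}+x_{n+7}-x_{n+5}\big).$$
Therefore
\begin{align*}
{\cal A}_{n+1}-{\cal A}_n
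&=(-1)^n\Big(\Phi_n(x_{n+6})-\Phi_n(x_n)-d_n(x_{n+1}-x_{n+5})\Big)\\
&=\frac{(-1)^n}{2}\,d_n(d_{n-1}+d_{n+1}).
\end{align*}
It follows that ${\cal A}_n+(-1)^nd_{n-1}d_n/2$ does not depend on $n$.
Comparing $n=0$ with $n=6$ proves the first claim.

The trapezoid rule is exact for affine functions, so
$$\Phi_j(x)=\frac{p_j}{2}x^2+\theta_jx-B_j(x).$$
Hence ${\cal A}={\cal Q}-\sum_{j=0}^5(-1)^jB_j(y_j)$, where $\cal Q$ is a
quadratic polynomial on $\R^6$ with
$$\frac{\partial {\cal Q}}{\partial y_j}
=(-1)^j(p_jy_j+\theta_j-y_{j+1}+y_{j-1}).$$
By Lemma \ref{linear}, the solutions of the affine recurrence form a plane
of critical points of $\cal Q$. So $\cal Q$ is constant on this plane. At a
solution of period $3$ the terms $j$ and $j+3$ cancel, so the constant is
$0$.

The point $(x_0,\dots,x_5)$ lies a bounded distance from the plane, and the
Hessian of $\cal Q$ is bounded. Hence ${\cal Q}(x_0,\dots,x_5)=O(1)$. The
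$d_n$ are bounded by Equation \ref{disp}. This proves Equation \ref{plaid}.
\endproof

\noindent
{\bf Remark:\/}
Each $x_j$ is a bounded distance from a linear function of $(x_0,x_1)$. Its
level sets are essentially a family of parallel lines in $\Z^2$, and $B_j$
labels these lines. This is the plaid pattern mentioned in the
introduction.

\section{Proof of the Hexagon Theorem}

\subsection{The Size of a Circuit}

We use the notation of \S \ref{hex}, and we set $r=x_3-x_0$.

\begin{lemma}
\label{legs}
For $j=0,\dots,5$ we have
$$x_{j+3}-x_j=(-1)^j\,\frac{a_{j-1}+a_{j+1}}{a_1+a_2}\; r+O(1).$$
\end{lemma}

\startproof
Let $y$ be the affine solution with $(y_0,y_1)=(x_0,x_1)$. The sequence
$y_{j+3}-y_j$ solves the homogeneous recurrence, and it changes sign when
we shift by $3$. This shift acts on the plane of homogeneous solutions as
an involution of determinant $-1$. So the solutions which change sign form
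a line. By Equation \ref{slopes}, $(-1)^j(a_{j-1}+a_{j+1})$ lies on this
line.
\endproof

Suppose that $r$ is bounded along a component of the arithmetic graph. Then
the legs of the corresponding orbit have bounded length. Each turning point
is then a bounded distance from two transverse strips, so the forward orbit
is bounded. The backward orbit is a forward orbit for the opposite labeling
of $P$, so we only need to consider forward orbits.

\subsection{Proof of Statement 2}

If all three side lengths have rational ratios then $P$ is quasi-rational,
and all orbits are bounded by [{\bf GS}]. So assume that $a_1/a_2$ is
rational and $a_0/a_1$ is not. By Equation \ref{slopes}, $p_0=s/q$ is
rational and $p_1,p_2$ are irrational. We take $s/q$ in lowest terms, with
$q>0$.

The function $e_0(x)=\sigma(p_0x+\theta_0+1/2)$ has period $q$. By Equation
\ref{hermite}, its mean is
$$\overline e=\frac{1}{q}\,\sigma\big(q(\theta_0+1/2)\big).$$
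Hence $B_0(x_3)-B_0(x_0)=\overline e\, r+O(q)$.

For $j=1,2$, the sum of $e_j$ over $N$ consecutive integers is $o(N)$,
uniformly in the starting point. This is Weyl's theorem for the rotation by
$p_j$, applied to a Riemann integrable function of mean zero. Equation
\ref{plaid} and Lemma \ref{legs} now give
\begin{equation}
H=\overline e\, r+o(|r|), \qquad |r| \to \infty,
\end{equation}
uniformly over all solutions.

Since $H$ is constant on a component of the arithmetic graph, $r$ is
bounded there whenever $\overline e \neq 0$. We have $\overline e=0$
exactly when $\zeta$ lies on one of the lines
\begin{equation}
\label{lines}
q\big(f_0(z)+1/2\big) \in \Z+1/2.
\end{equation}
This family of lines is symmetric about the origin, and we may take $\zeta$
to be any point of the $S$-orbit. This proves Statement 2.

\subsection{Proof of Statement 1}

When $a_1=a_2$ we have $p_0=0$, $q=1$ and $p_2=-p_1$. It remains to treat
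the orbits on the lines in Equation \ref{lines}. For these, $\theta_0$ is
an integer. Replacing $\zeta$ by $\zeta-\theta_0W_0$, we arrange that
$\theta_0=0$. Then $m_0=0$.

Let $y$ be an affine solution of period $3$. The recurrence at $n=0$ says
that $y_1=y_2$. Adding the recurrences at $n=1$ and $n=2$ then gives
$\theta_1+\theta_2=0$. Hence $m_2(x)=-m_1(x)$ unless $p_1x+\theta_1$ is a
half-integer. That exception does not occur along an orbit. We get in turn
$$x_4=x_2, \qquad x_5-x_1=m_2(x_2)+m_1(x_4)=0,$$
$$x_6-x_0=m_1(x_1)+m_2(x_5)=0, \qquad x_7=x_5=x_1.$$
So the solution has period $6$, and the orbit is periodic. This completes
the proof of the Hexagon Theorem.

\section{Kites on a Large Scale}

\subsection{The Setup}

We use the notation of \S \ref{kite}. Fix a rational $A_* \in (0,1)$ other
than $1/3$, $1/2$, $2/3$. Write $(1-A_*)/(1+A_*)=s/q$ in lowest terms. Then
$A_*=(q-s)/(q+s)$ and $q+s \geq 3$. We consider irrational parameters
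$$p=s/q+\epsilon$$
with $\epsilon$ small, and base points with $\eta \in [0,1]$ and
$v \in (0,1)$. Implied constants depend only on $A_*$. Put
$$h=q\epsilon, \qquad \phi=\frac{(q+s)(\xi+\eta)}{2}, \qquad
u=\frac{(q-s)v}{2}, \qquad w=\frac{(q+s)v}{2}.$$
We give each solution the rescaled coordinates
$$X=\frac{h(x_1+x_2)}{2}-\phi, \qquad Y=\frac{h(x_1-x_2)}{2}.$$

Let $Q$ be the function of period $1$ which equals $(t^2-t)/2$ on $[0,1]$.
It is even and continuous, and $Q'=\sigma$. Define
$$\Delta_u(t)=Q(t+u)-Q(t-u).$$
This function is odd, periodic and piecewise linear. Its corners lie at
$t \equiv \pm u$ mod $1$, and its slopes are congruent to $2u$ mod $1$.
Finally, let $F=M+E$, where
\begin{align*}
M(X,Y)&=\Delta_u(X+q/2+Y)-\Delta_u(X+q/2-Y),\\
E(X,Y)&=\Delta_w(X-A_*Y)-\Delta_w(X+A_*Y).
\end{align*}
The function $F$ is Lipschitz, uniformly in $v$, and $F(X,0)=0$.

\subsection{The Limit Shape}

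\begin{lemma}
\label{birkhoff}
Fix coprime integers $k$ and $l>0$, and fix $L>0$. Let $\delta \neq 0$ be
small. For every real $t$, and all integers $x \leq x'$ with
$x'-x \leq L/|\delta|$,
$$\sum_{i=x}^{x'} \sigma\big((k/l+\delta)i+t\big)
=\frac{Q(l\delta x'+lt)-Q(l\delta x+lt)}{l^2\delta}+O(1).$$
The implied constant depends only on $l$ and $L$.
\end{lemma}

\startproof
Cut the range of summation into blocks of $l$ consecutive integers, with a
short block left over. Call the block $[i_0,i_0+l)$ {\it good\/} if
$l\delta i+lt$ is not an integer for any real $i \in [i_0,i_0+l]$. All but
$O(1)$ blocks are good.

In a good block we can replace $\delta i$ by $\delta i_0$ without moving
any term across a discontinuity of $\sigma$. By Equation \ref{hermite}, the
block contributes $\sigma(l\delta i_0+lt)+O(\delta)$. Up to $O(\delta)$,
this is the change in $Q(l\delta i+lt)/(l^2\delta)$ across the block. There
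are $O(1/|\delta|)$ good blocks, and each other block contributes $O(1)$ to
both sides.
\endproof

\begin{lemma}
\label{shape}
$qhH=F(X,Y)+O(\epsilon)$ for all solutions with $|Y| \leq 1$.
\end{lemma}

\startproof
The recurrence gives
$$x_0=x_2+px_1+O(1), \qquad x_3=x_1+px_2+O(1),$$
$$x_4=x_2+O(1), \qquad x_5=x_1+O(1).$$
Put $G=B_1+B_2$. Equation \ref{plaid} becomes
$$H=\big(G(x_1)-G(x_2)\big)+\big(B_0(x_3)-B_0(x_0)\big)+O(1).$$
Both differences are sums of $O(1/|\epsilon|)$ terms, given by Equation
\ref{errors}.

For the first difference we use Lemma \ref{birkhoff} with $l=q$ and
$\delta=\epsilon$. We have
$$q\alpha=\phi+u+O(\epsilon), \qquad q\beta=\phi-u+O(\epsilon),$$
$$hx_1-\phi=X+Y, \qquad hx_2-\phi=X-Y.$$
Hence $qh\,(G(x_1)-G(x_2))=M(X,Y)+O(\epsilon)$.

For the second difference we use $a=q/(q+s)+\delta$, where
$(q+s)\delta=-ah$. We take $l=q+s$. Since $l\eta=\phi-w$ and $l\xi=\phi+w$,
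the two phases at the index $i$ are $-t-w$ and $-t+w$, where $t=ahi-\phi$.
Because $Q$ is even,
$$Q(-t-w)-Q(-t+w)=\Delta_w(t).$$
At $i=x_3$ and $i=x_0$ we have, respectively,
$$t=X+A_*Y+O(\epsilon), \qquad t=X-A_*Y+O(\epsilon).$$
Finally, $qh/(l^2\delta)=-1+O(\epsilon)$. Hence
$qh\,(B_0(x_3)-B_0(x_0))=E(X,Y)+O(\epsilon)$.
\endproof

\subsection{The Ridge}

Now we choose $v$, which amounts to choosing a family of lines parallel to
the axis of the kite. Let
$$v=\frac{2+2\tau}{q+s},$$
with $\tau$ small. Then $v \in (0,1)$, $w=1+\tau$ and $u=A_*(1+\tau)$.

\begin{lemma}[Ridge]
There is a nontrivial closed interval $I$, and a constant $c>0$, with the
following property. For each $\tau \in I$ there is a continuous function
$\rho: \R \to [1/4,3/4]$, depending continuously on $\tau$, such that
$F(X,\rho(X)) \geq c$ for all $X$.
\end{lemma}

\startproof
The term $M$ vanishes on the line $Y=1/2$, and the term $E$ is small. We
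will stay on the side of the line where $M$ is positive, and arrange that
$E$ is positive at the places where we have to change sides.

Since $A_* \neq 1/2$, the slopes of $\Delta_u$ have absolute value at least
some $c_1>0$ for all small $\tau$. Put $t=X+(q+1)/2$, and let $D(X)$ be the
distance from $t$ to the nearest corner of $\Delta_u$. Define
$$\rho(X)=\frac{1}{2} \pm \frac{D(X)}{2},$$
where the sign is that of $\Delta_u'(t)$. The function $\Delta_u$ is affine
on the interval of length $D(X)$ centered at $t$. Hence
\begin{equation}
\label{main}
M(X,\rho(X))=|\Delta_u'(t)|\,D(X) \geq c_1D(X).
\end{equation}

Next, $\Delta_w=\Delta_\tau$. We have $|\Delta_\tau| \leq |\tau|$
everywhere, and $\Delta_\tau=2\tau\sigma$ outside the
$|\tau|$-neighborhood of $\Z$. So $|E| \leq 2|\tau|$ everywhere, and
$$E=-2\tau K, \qquad K(X,Y)=\sigma(X+A_*Y)-\sigma(X-A_*Y),$$
wherever both of $X \pm A_*Y$ are more than $|\tau|$ from $\Z$.

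When $\tau=0$, the points of the graph of $\rho$ with $D=0$ are
$$X \equiv \pm A_*+(q+1)/2 \pmod 1, \qquad Y=1/2.$$
Since $A_*$ and $3A_*$ are not integers, neither of $X \pm A_*Y$ is an
integer at these points. So $K$ is continuous near them, and its value at
them is congruent to $A_*$ mod $1$. Where it is continuous, $K$ is even and
periodic in $X$. Hence $K$ takes the same value $\kappa$ at all these
points, and $0<|\kappa|<1$.

By continuity there is some $D_0>0$ such that, for all small $\tau$, we
have $E=-2\tau K$ and $K/\kappa \geq 1/2$ on the part of the graph where
$D \leq D_0$. Give $\tau$ the sign opposite to that of $\kappa$. Then
$F \geq E \geq |\tau\kappa|$ on this part of the graph. On the rest,
Equation \ref{main} gives
$$F \geq c_1D_0-2|\tau| \geq |\tau\kappa|,$$
provided $\tau$ is small. We take for $I$ any closed interval of small
nonzero $\tau$ having the correct sign.
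\endproof

\section{Proof of the Kite Theorem}

\subsection{An Infinite Component}

Let $\Omega$ be the parallelogram of base points $\zeta$ with
$\eta \in [0,1]$ and $\tau \in I$. Let $\cal R$ be the region
$0 \leq Y \leq \rho(X)$. The Ridge Lemma traps certain level sets of $H$
inside $\cal R$. We now show that these level sets cannot consist entirely
of closed loops.

\begin{lemma}
\label{infinite}
There is some $c_2>0$ with the following property. If $\epsilon$ is small
enough then, for every $\zeta \in \Omega$, the arithmetic graph has an
infinite component along which $c_2 \leq Y \leq 1$.
\end{lemma}

\startproof
Choose a smooth function $\psi \geq 0$ of integral $1$, supported in
$(c/3,2c/3)$. Give each vertex of the arithmetic graph the weight
$$\omega=\psi(qhH)\,\chi_{\cal R}(X,Y).$$
By Lemma \ref{shape}, a vertex of positive weight has $c/4<F<3c/4$ once
$\epsilon$ is small. On the other hand, $F=0$ on the bottom of $\cal R$ and
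$F \geq c$ on the top. So such a vertex is at least some fixed distance
$c_2$ from the boundary of $\cal R$. An edge of the graph changes $(X,Y)$
by $O(\epsilon)$ and preserves $H$. Therefore $\omega$ is constant on each
component. It suffices to find an infinite component of positive weight.

Suppose that, for some sequence of $\epsilon \to 0$ and
$\zeta \in \Omega$, all the components of positive weight are finite.
Choose a smooth function $\Psi$ whose derivative is compactly supported and
has integral $1$. Consider the sum
$$\sum_{(x_0,x_1) \in \Z^2} \omega\,\big(\Psi(hx_6)-\Psi(hx_0)\big).$$
It has $O(h^{-2})$ nonzero terms. It vanishes, because it telescopes around
each finite component. Taylor's theorem gives
\begin{equation}
\label{zero}
h^2\sum_{(x_0,x_1) \in \Z^2} \omega\,\Psi'(hx_0)\,d_0=O(h).
\end{equation}
We will compute the limit of the left side and find that it is not zero.

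Interpolate each $B_j$ linearly. The functions $t \to hB_j(t/h)$ are
$1$-Lipschitz and vanish at $0$. Passing to a subsequence, we may assume
that they converge locally uniformly to functions $b_j$, and that $\zeta$
converges. From now on $F$ and $\cal R$ refer to the limiting $\zeta$, and
the $g_j$ refer to $p=s/q$.

We use the coordinates $(t_0,t_1)=(hx_0,hx_1)$. In the limit, $(X,Y)$ is an
affine function of these, and $\partial Y/\partial t_1>0$. Let
$\ell_j(t_0,t_1)$ be the $j$th term of the homogeneous solution, for
$p=s/q$, which starts with $t_0,t_1$. Then $hx_j \to \ell_j$ and
$\partial \ell_j/\partial t_1=g_j$. Comparing Equation \ref{plaid} with
Lemma \ref{shape}, we find that
\begin{equation}
\label{limit}
\frac{F}{q}=-\sum_{j=0}^5 (-1)^j\, b_j \circ \ell_j
\end{equation}
on the strip $|Y|<1$.

Regarded as a function on the lattice $h\Z^2$, the quantity $e_j(x_j)$
converges weakly to $b_j' \circ \ell_j$. To see this, note that
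$(x_0,x_1) \to (x_j,x_{j+1})$ is a bijection of $\Z^2$ which lies a bounded
distance from a linear map of determinant $\pm 1$. In the new coordinates
the claim just says that the derivatives of $hB_j(t/h)$ converge weakly to
$b_j'$. Equations \ref{disp} and \ref{limit} now show that $d_0$ converges
weakly on the strip to
$$\sum_{j=1}^5 (-1)^jg_j\; b_j' \circ \ell_j
=-\frac{1}{q}\,\frac{\partial F}{\partial t_1}.$$

The weights converge locally uniformly to the continuous function
$\psi(F)\chi_{\cal R}$. So the left side of Equation \ref{zero} tends to
$$-\frac{1}{q}\int \Psi'(t_0)\bigg(\int \psi(F)\,\chi_{\cal R}\,
\frac{\partial F}{\partial t_1}\,dt_1\bigg)dt_0.$$
Let $\Lambda$ be the function which equals $\int_0^F\psi$ on $\cal R$,
equals $0$ below $\cal R$, and equals $1$ above $\cal R$. It is Lipschitz,
and the inner integrand is $\partial \Lambda/\partial t_1$. Hence the inner
integral equals $1$ for every $t_0$. The limit is $-1/q$, and this
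contradicts Equation \ref{zero}.
\endproof

\subsection{The End of the Proof}

Along the component from Lemma \ref{infinite} we have
$$2c_2/|h| \leq |x_1-x_2| \leq 2/|h|.$$
The lower bound tends to infinity as $\epsilon \to 0$, so Lemma
\ref{realize} applies. Thus $A_*$ has a neighborhood in which every
irrational $A$ has the following property. For every regular
$\zeta \in \Omega$, some point of $\zeta+\Gamma$ has a bounded non-periodic
orbit. Let $U$ be the union of these neighborhoods, over all allowed $A_*$.

Fix an irrational $A \in U$. Let $N_k$ be the set of points whose orbits
are not periodic and stay within $k$ of the origin. The countably many sets
$N_k+\gamma$, with $k$ a positive integer and $\gamma \in \Gamma$, cover
all of $\Omega$ except for countably many lines. By the Baire category
theorem, some $N_k$ is dense in an open disk $O$.

Near a periodic point, some even iterate of $T$ is a translation with a
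fixed point. So the periodic points form an open set, and $O$ contains none
of them. Each iterate of $T$ is continuous where it is defined, so every
orbit which meets $O$ stays within $k$ of the origin. This completes the
proof of the Kite Theorem.

\section{References}

\begingroup
\setlength{\parindent}{0pt}
\setlength{\parskip}{8pt}

[{\bf BKRT}] A. Belyi, A. Kanel-Belov, P. Rukhovich and V. Timorin,
{\it Aperiodic points for outer billiards\/}, arXiv:2311.09643.

[{\bf DF}] D. Dolgopyat and B. Fayad, {\it Unbounded orbits for
semicircular outer billiard\/}, Ann. Henri Poincar\'e {\bf 10} (2009).

[{\bf G}] D. Genin, {\it Research announcement: boundedness of orbits for
trapezoidal outer billiards\/}, Electron. Res. Announc. Math. Sci.
{\bf 15}:71--78 (2008).

[{\bf GS}] E. Gutkin and N. Sim\'anyi, {\it Dual polygonal billiards and
necklace dynamics\/}, Comm. Math. Phys. {\bf 143}:431--449 (1992).

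[{\bf H}] W. P. Hooper, {\it Renormalization of polygon exchange maps
arising from corner percolation\/}, Invent. Math. {\bf 191}:255--320
(2013).

[{\bf K}] R. Ko{\l}odziej, {\it The antibilliard outside a polygon\/},
Bull. Polish Acad. Sci. Math. {\bf 37}:163--168 (1989).

[{\bf LHV}] J. Lowenstein, S. Hatjispyros and F. Vivaldi,
{\it Quasi-periodicity, global stability and scaling in a model of
Hamiltonian round-off\/}, Chaos {\bf 7} (1997).

[{\bf M}] J. Moser, {\it Is the solar system stable?\/}, Math.
Intelligencer {\bf 1}:65--71 (1978).

[{\bf N}] B. H. Neumann, {\it Sharing ham and eggs\/}, Iota, Manchester
University (1959).

[{\bf P}] G. Pete, {\it Corner percolation on $\Z^2$ and the square root of
$17$\/}, Ann. Probab. {\bf 36} (2008).

[{\bf RV}] H. Reeve-Black and F. Vivaldi, {\it Near-integrable behaviour in
a family of discretized rotations\/}, Nonlinearity {\bf 26} (2013).

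[{\bf S0}] R. E. Schwartz, {\it Outer Billiards on Kites\/}, Annals of
Math. Studies {\bf 171} (2009).

[{\bf S1}] R. E. Schwartz, {\it The plaid model and outer billiards on
kites\/}, arXiv:1511.09091.

[{\bf S2}] R. E. Schwartz, {\it Outer billiards on the Penrose kite:
compactification and renormalization\/}, J. Mod. Dyn. {\bf 5} (2011).

[{\bf S3}] R. E. Schwartz, {\it Outer billiards and the pinwheel map\/},
arXiv:1004.3025.

[{\bf So}] A. Sorrentino, {\it Unbounded orbits in $C^1$-generic centrally
symmetric strictly convex outer billiards\/}, arXiv:2610.06418.

[{\bf T}] S. Tabachnikov, {\it On the dual billiard problem\/}, Adv. Math.
{\bf 115} (1995).

[{\bf VS}] F. Vivaldi and A. Shaidenko, {\it Global stability of a class of
discontinuous dual billiards\/}, Comm. Math. Phys. {\bf 110}:625--640
(1987).

\endgroup

\end{document}
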